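\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Go}{\mathcal{G}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Do}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathsf{m}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title[Streaming approximation schemes in minor-closed classes]{Streaming approximation schemes for maximum cut and constraint satisfaction in minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A streaming algorithm reads the edges of a graph one at a time, with much less memory than is needed to store them. In general graphs, approximating the maximum cut within a factor better than 2 takes linear space in one pass, and polynomial space in any constant number of passes. Assadi and N (STOC'21) proved that even in planar graphs, a $(1+\eps)$-approximation in small space takes $\Omega(1/\eps)$ passes. They left open the problem of finding an algorithm for planar graphs.

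We prove that in any proper minor-closed class, with no restriction on the degrees, $\poly(1/\eps)$ passes and $O_\eps(\log n)$ bits suffice. The result holds for all weighted binary constraint satisfaction problems over a fixed alphabet. For maximum cut in bounded degree graphs of the class, the optimal $O(1/\eps)$ passes suffice.

We also give an approximation scheme that makes a single pass and uses $O_\eps(n^{1-\delta})$ bits, where $\delta=2^{-\poly(1/\eps)}$. We show that $\delta$ has to be exponentially small in a power of $1/\eps$, both for maximum cut in $K_6$-minor-free graphs and for maximum directed cut in planar digraphs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Streaming with several passes}

Fix a finite alphabet $\Sigma$ with at least two letters. A \emph{constraint} is a triple $(u,v,R)$, where $u<v$ are variables from $[n]=\{1,\ldots,n\}$ and $R\subseteq\Sigma^2$ is non-empty. An assignment $\alpha:[n]\to\Sigma$ \emph{satisfies} it if $(\alpha(u),\alpha(v))\in R$. An \emph{instance} $I$ is a non-empty set of constraints with positive integer weights, and $\opt(I)$ is the largest total weight that one assignment satisfies. The \emph{graph} of $I$ joins two variables when they share a constraint. Maximum cut, maximum $k$-cut and maximum directed cut are all of this form.

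A \emph{streaming algorithm} receives $I$ as a sequence of updates in an arbitrary order, each adding an integer to the weight of one constraint. The stream is \emph{insertion-only} if these integers are positive, and \emph{dynamic} if they may be negative. All weights stay between 0 and $\poly(n)$. The algorithm is a \emph{$(1+\eps)$-approximation} if, with probability at least $\tfrac23$, it outputs a number within a factor $1+\eps$ of $\opt(I)$. We measure space in bits, and we always assume that $0<\eps<\tfrac12$.

\medskip

In general graphs little can be done for maximum cut. Any constant factor better than the trivial factor 2 requires space $\Omega(n)$ in one pass \cite{KK19}, and polynomial space in any constant number of passes \cite{FMW25}. The hard instances are sparse random graphs, so these results say nothing about planar graphs. For planar graphs the following lower bound is known; it improves a logarithmic bound from \cite{AKSY20}.

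\begin{thm}[\cite{AN21}]\label{thm:AN}
Any $(1+\eps)$-approximation of maximum cut in space $n^{o(1)}$ makes $\Omega(1/\eps)$ passes, even on planar graphs of bounded degree.
\end{thm}

Assadi and N \cite[Section 5.3]{AN21} suspected that this lower bound is accompanied by an algorithm for planar graphs, or at least for those of bounded degree, and they left this as an open problem. Our first main result gives an algorithm for all proper minor-closed classes, with arbitrary degrees and weights.

\begin{thm}\label{thm:multi}
Let $\Go$ be a proper minor-closed class. For instances whose graph is in $\Go$, there is a $(1+\eps)$-approximation that makes $\poly(1/\eps)$ passes over an insertion-only stream and uses space $O_\eps(\log n)$.
\end{thm}

Here and below, polynomials and implicit constants may depend on $\Go$ and $\Sigma$. By Theorem~\ref{thm:AN}, the number of passes is optimal up to the degree of the polynomial. We do not know whether it can be made linear in general. It can when the degrees are bounded.

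\begin{thm}\label{thm:bd}
Let $\Go$ be a proper minor-closed class. For unweighted graphs from $\Go$ of maximum degree at most $d$, there is a $(1+\eps)$-approximation of maximum cut that makes $O(1/\eps)$ passes over an insertion-only stream and uses space $O_{\eps,d}(\log n)$.
\end{thm}

Theorem~\ref{thm:bd} is a short application of clustering methods from distributed computing \cite{CHW08,Cha23}. The real difficulty is in Theorem~\ref{thm:multi}. Bounded degree graphs from $\Go$ fall apart into components of bounded size when few edges are deleted, and the local algorithms for them rely on this \cite{HKNO09,NS13}. It fails already for stars. Vertices of large degree cannot be ignored either, since every edge may have such an end. Without a degree bound, a constant number of queries is known to suffice for testing bipartiteness \cite{CMOS19} and other monotone properties \cite{CS19,EN22}. These testers look for a small obstruction, and they do not estimate how many edges must be deleted.

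\subsection{Streaming with a single pass}

With one pass, polynomial space is unavoidable. Kogan and Krauthgamer \cite{KK15} and Kapralov, Khanna and Sudan \cite{KKS15} proved that a $(1+\eps)$-approximation of maximum cut needs space $n^{1-O(\eps)}$, and this holds for disjoint unions of paths and cycles \cite{AN21}. Since a graph from $\Go$ has only $O(n)$ edges, the question is whether space $o(n)$ suffices. To our knowledge this was not known for planar graphs. The closest result is the following tester of Huang and Peng.

\begin{thm}[\cite{HP16}]\label{thm:HP}
One pass over a dynamic stream and space $n^{1-\Omega(\eps^2)}\poly(\log n)$ suffice to distinguish bipartite planar graphs from planar graphs in which every cut misses more than an $\eps$-fraction of the edges.
\end{thm}

For general instances, the best ratio attainable in one pass and sublinear space is that of the basic linear programming relaxation \cite{ABF26,STV26}. For maximum cut this relaxation just returns the number of edges, also in planar graphs. Our second main result is a one-pass approximation scheme in sublinear space.

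\begin{thm}\label{thm:one}
Let $\Go$ be a proper minor-closed class. For instances whose graph is in $\Go$, there is a $(1+\eps)$-approximation that makes one pass over a dynamic stream and uses space $O_\eps(n^{1-\delta})$, where $\delta=2^{-\poly(1/\eps)}$.
\end{thm}

Only the final instance is required to have its graph in $\Go$. In view of the results above, one might expect that $\delta$ can be taken polynomial in $\eps$. This is false. Recall that a graph is \emph{apex} if deleting one vertex makes it planar.

\begin{thm}\label{thm:lower}
There is a constant $c>0$ such that for all sufficiently small $\eps$, any one-pass $(1+\eps)$-approximation of maximum cut in apex graphs uses space $\Omega_\eps(n^{1-\delta})$, where
\[
\delta=2^{-c\,\eps^{-1/2}/\log(1/\eps)}.
\]
The same holds for maximum directed cut in planar digraphs. Both bounds hold for unweighted inputs and insertion-only streams.
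\end{thm}

Apex graphs have no $K_6$ minor. So for every fixed $t\ge6$, the one-pass space complexity of $(1+\eps)$-approximating maximum cut in $K_t$-minor-free graphs is
\[
n^{1-\exp(-(1/\eps)^{\Theta(1)})},
\]
and the same is true of maximum directed cut in planar digraphs.

\subsubsection*{Local statistics}
The algorithms of Theorems~\ref{thm:multi} and~\ref{thm:one} collect the same data. They consider a random walk that branches along a fixed finite tree, and they estimate the distribution of its self-intersections and of the relations that it crosses. Then they solve a linear program of constant size, which optimizes over all consistent ways of adding letters to this distribution. Our main technical result, Theorem~\ref{thm:round}, rounds any solution of this program to an assignment, provided that the instance is close to having bounded tree-depth. The algorithms never compute a decomposition.

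Linear programs with variables for all small sets of vertices were known to give approximation schemes in these classes \cite{RWZ23}, but they need the whole instance. Relaxations constrained by local statistics were introduced in \cite{BMR21} for random graphs. Our rounding controls the effect of conditioning through entropy, an idea familiar from \cite{BRS11}.

\subsubsection*{Organization of the paper}
Section~\ref{sec:prel} collects the tools that we quote. Section~\ref{sec:stat} shows that local statistics nearly determine the optimum. The three algorithms are given in Section~\ref{sec:alg}, and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:cl} discusses what remains open.

\section{Preliminaries}\label{sec:prel}

\subsubsection*{Instances and random walks}
We view an instance $I$ as a multigraph whose edges are the constraints, and we discard isolated vertices. We write $w(e)$ for the weight of an edge $e$, $W$ for the total weight, and $d(v)$ for the total weight of the edges at $v$. Let $\val(I)=\opt(I)/W$. A random assignment shows that $\val(I)\ge|\Sigma|^{-2}$. In one \emph{step} from $v$, the random walk of $I$ crosses each edge $e$ at $v$ with probability $w(e)/d(v)$. The total variation distance between two distributions is written $\|\mu-\mu'\|$.

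\subsubsection*{Minor-closed classes}
A class of graphs is \emph{minor-closed} if it is closed under deleting vertices and under deleting and contracting edges. It is \emph{proper} if some graph lies outside it. The \emph{weak diameter} of a vertex set of a graph $G$ is the largest distance in $G$ between two of its vertices.

\begin{thm}[\cite{Mad67,KPR93}]\label{thm:KPR}
Each proper minor-closed class $\Go$ admits an integer $C\ge1$ such that for all $G\in\Go$:
\begin{itemize}
\item $|E(G)|\le C|V(G)|$, and
\item for every $0<\delta\le1$, one can delete at most $\delta|E(G)|$ edges so that each remaining component has weak diameter at most $C/\delta$ in $G$.
\end{itemize}
\end{thm}

\subsubsection*{Tree-depth}
An \emph{elimination forest} of a graph or multigraph is a rooted forest on its vertex set such that every edge joins a vertex to one of its ancestors. Its \emph{height} is the largest number of vertices on a path from a root to a leaf. The \emph{tree-depth} is the least height of an elimination forest. The next theorem is proved by Hodor, La, Micek and Rambaud \cite[Section 9]{HLMR26}, using among other things the work of Dvo\v r\'ak and Sereni \cite{DS20} and of Esperet and Norin \cite{EN22}.

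\begin{thm}[\cite{HLMR26}]\label{thm:frag}
For every $t\ge2$ there is an integer $c$ with the following property. For every $K_t$-minor-free graph $G$ and every integer $a\ge1$, there is a random set $Y\subseteq V(G)$ such that $G-Y$ always has tree-depth at most $ca^{t-1}$, and each vertex lies in $Y$ with probability at most $1/a$.
\end{thm}

We say that $I$ is \emph{$\eps$-close to tree-depth $D$} if deleting edges of total weight at most $\eps W$ leaves a multigraph of tree-depth at most $D$. The averaging argument of \cite{EN22} applies to weighted edges and gives the following.

\begin{cor}\label{cor:td}
For every proper minor-closed class $\Go$ there is $D=\poly(1/\eps)$ such that all instances whose graph is in $\Go$ are $\eps$-close to tree-depth $D$.
\end{cor}

\begin{proof}
Some $K_t$ is not in $\Go$. Apply Theorem~\ref{thm:frag} with $a=\lceil2/\eps\rceil$ and delete the edges with an end in $Y$. Their expected weight is at most $\eps W$.
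\end{proof}

\subsubsection*{Sketches}
Consider a non-negative integer vector $a$ of dimension $\poly(n)$, with entries at most $\poly(n)$, that is given by a dynamic stream. We use two standard one-pass tools.
\begin{itemize}
\item The \emph{Count-Min sketch} \cite{CM05} uses space $O(k\log^2n)$. With probability at least $1-1/n$, it gives estimates with $a_i\le\hat a_i\le a_i+\|a\|_1/k$ for all $i$.
\item \emph{Sparse recovery} uses space $O(k\log n)$ and returns $a$ exactly if $a$ has at most $k$ non-zero entries. It suffices to maintain $\sum_i a_i\,i^j$ for $0\le j<2k$, modulo a large enough prime of polynomial size, and to apply Reed--Solomon decoding.
\end{itemize}

\section{Bounded size statistics}\label{sec:stat}

\subsection{Tree-indexed walks}

Let $T$ be a finite tree, whose vertices we call \emph{nodes}. A \emph{$T$-walk} in $I$ is a map $\varphi$ that sends each node to a vertex of $I$, and each edge $ab$ of $T$ to an edge of $I$ with ends $\varphi(a)$ and $\varphi(b)$. We set
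\begin{equation}\label{eq:m}
\m_T(\varphi)=\frac1{2W}\prod_{ab\in E(T)}w(\varphi(ab))\prod_{a\in V(T)}d(\varphi(a))^{1-\deg_T(a)}.
\end{equation}
For a single node this is the distribution $d(v)/2W$. Attaching a leaf $b$ to a node $a$ multiplies \eqref{eq:m} by $w(\varphi(ab))/d(\varphi(a))$. Hence $\m_T$ is a probability distribution. Moreover, the restriction of a random $T$-walk to any subtree $S$ has distribution $\m_S$, and the rest of the walk is obtained from it by independent steps directed away from $S$.

A \emph{pattern} on $T$ consists of an equivalence relation on $V(T)$ and, for each ordered pair $(a,b)$ of adjacent nodes, a relation $R_{ab}\subseteq\Sigma^2$, with $R_{ba}$ the transpose of $R_{ab}$. In the pattern of a $T$-walk $\varphi$, two nodes are equivalent if they have the same image, and $R_{ab}$ is the relation of the constraint $\varphi(ab)$, with the coordinate of $\varphi(a)$ written first. The distribution of this pattern under $\m_T$ is the \emph{$T$-statistic} of $I$.

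A \emph{labelled pattern} is a pattern together with a map $\sigma:V(T)\to\Sigma$ that is constant on each equivalence class. Patterns and labelled patterns restrict to subtrees. A distribution $Q$ of labelled patterns on $T$ is \emph{invariant} if every isomorphism between two subtrees of $T$ carries the marginal of $Q$ on the first to its marginal on the second. If $Q$ is invariant and $ab$ is an edge of $T$, then
\[
\val(Q)=\Pr\nolimits_Q\big[(\sigma(a),\sigma(b))\in R_{ab}\big]
\]
does not depend on the choice of $ab$. The \emph{pattern marginal} of $Q$ is obtained by forgetting $\sigma$.

Labelling a random $T$-walk according to an optimal assignment gives an invariant distribution of value $\val(I)$, whose pattern marginal is the $T$-statistic of $I$. In the rest of this section we prove an approximate converse.

\subsection{Forests that a random walk can climb}

A random walk may have almost no chance of going from a vertex to its parent in a given elimination forest. This can be repaired by deleting a few more edges.

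\begin{lem}\label{lem:climb}
Let $I$ be $\eps$-close to tree-depth $D$, and let $\Lambda=\lceil2D/\eps\rceil$. Then $I$ has a spanning sub-multigraph $H$ of weight at least $(1-2\eps)W$, with an elimination forest of height at most $D$, such that the following holds. For each non-root vertex $v$ there is an integer $1\le\ell_v\le2\Lambda$ such that the random walk of $I$ started at $v$ is at the parent of $v$ after $\ell_v$ steps with probability at least $e^{-2\Lambda}$.
\end{lem}

\begin{proof}
Take a spanning sub-multigraph $H_0$ of weight at least $(1-\eps)W$ with an elimination forest of height at most $D$. Let $V_u$ consist of $u$ and its descendants in this forest. Let $\tau_u$ be the first time at which the random walk of $I$ visits $u$, and let $g_u(x)$ be the expectation of $2^{-\tau_u}$ for the walk started at $x$. Then $g_u(u)=1$, and conditioning on the first step gives
\begin{equation}\label{eq:g}
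\sum_{e=xy}w(e)\,g_u(y)\le2\,d(x)\,g_u(x)\qquad\text{for every vertex $x$},
\end{equation}
where the sum is over the edges at $x$. In particular, $g_u$ vanishes at both ends of an edge or at neither.

Choose $\theta$ uniformly in $[0,\Lambda]$. Say that $u$ \emph{splits} an edge if both ends lie in $V_u$ and exactly one of them satisfies $g_u\ge e^{-\theta}$. An edge $xy$ with $0<g_u(x)\le g_u(y)$ is split by $u$ with probability at most
\[
\frac1\Lambda\ln\frac{g_u(y)}{g_u(x)}\le\frac{g_u(y)}{2\Lambda\,g_u(x)}.
\]
By \eqref{eq:g}, the edges split by $u$ have expected weight at most $\sum_{x\in V_u}d(x)/\Lambda$. Each vertex lies in at most $D$ sets $V_u$, so all split edges together have expected weight at most $2DW/\Lambda\le\eps W$. Fix a value of $\theta$ for which their weight is at most $\eps W$, and obtain $H$ by deleting them from $H_0$.

Let $C_u$ be the vertex set of the component of $H[V_u]$ that contains $u$. If $C_u$ and $C_v$ intersect, then $V_u$ and $V_v$ are nested, say $V_v\subseteq V_u$, and then $C_v\subseteq C_u$ by connectivity. So there is a rooted forest in which $C_u$ consists of $u$ and its descendants, for every $u$. New ancestors are old ancestors, so its height is at most $D$. Each edge of $H$ joins some $u$ to a vertex of $V_u$, and thus to a vertex of $C_u$. Hence the new forest is an elimination forest of $H$.

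Let $u$ be the parent of $v$ in the new forest. Since $v\in C_u$ and $u$ splits no edge of $H$, we have
\[
e^{-\Lambda}\le g_u(v)\le\max_{1\le\ell\le2\Lambda}\Pr[\tau_u=\ell]+2^{-2\Lambda-1}
\]
for the walk started at $v$. The maximum is therefore at least $e^{-\Lambda}/2\ge e^{-2\Lambda}$.
\end{proof}

\subsection{Local distributions}\label{sec:local}

In this subsection we fix an integer $s\ge2$ and reals $L\ge1$ and $0<\gamma<1$. We set $h=s\ln|\Sigma|$, $j=\lceil\log_2(4L/\gamma)\rceil$, and
\begin{equation}\label{eq:par}
K=\left\lceil\frac{16j(h+1)}{\gamma^2}\right\rceil,\qquad
\Delta=1+\left\lceil\Big(\frac{4L|\Sigma|^s}{\gamma}\Big)^2\right\rceil,\qquad
\eta=\frac\gamma{4L}.
\end{equation}
Let $T$ be the ball of radius $K+s$ in the infinite $\Delta$-regular tree. We also fix an instance $I$, and an invariant distribution $Q$ on $T$ whose pattern marginal is within total variation distance $\eta$ of the $T$-statistic of $I$.

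Let $P$ be a path with at most $s$ nodes in the $\Delta$-regular tree. For $1\le k\le K$, let $P^k$ be the subtree formed by the nodes at distance at most $k$ from $P$. It is isomorphic to a subtree of $T$. So $Q$ induces a distribution of labelled patterns on $P^k$, which does not depend on the isomorphism. For a pattern $\pi$ on $P^k$, let $Q_P(\pi)$ be the conditional distribution of $\sigma|_P$ given $\pi$. If $\pi$ has probability zero, let $Q_P(\pi)$ give one fixed letter of $\Sigma$ to all nodes.

For a $P$-walk $x$, extend $x$ to a $P^k$-walk by random steps, let $\pi$ be the pattern of the extension, and define
\[
\mu^k_x=\E\big[Q_P(\pi)\big].
\]
This is a distribution on the labellings of $P$. In its support, nodes with the same image under $x$ have the same label. By invariance, the definition commutes with isomorphisms of paths, including reversal.

Suppose that $P$ has at least two nodes and that one of its ends is chosen. Let $P_-$ be obtained by deleting this end, let $x_-$ be the restriction of $x$ to $P_-$, and put
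\[
\err_k(x)=\big\|\mu_x^k|_{P_-}-\mu^k_{x_-}\big\|.
\]
The next lemma shows that this error is small on average, even over a rare family of walks. It will be important that $K$ depends only logarithmically on $L$.

\begin{lem}\label{lem:cons}
Let $\nu$ be a non-negative measure on the $P$-walks, of total mass at most $1$, such that $\nu\le L\,\m_P$. Then
\[
\sum_x\nu(x)\cdot\frac1K\sum_{k=1}^K\err_k(x)\le\gamma.
\]
\end{lem}

\begin{proof}
We have a chain of subtrees
\[
P_-^1\subseteq P^1\subseteq P_-^2\subseteq P^2\subseteq\cdots\subseteq P_-^K\subseteq P^K.
\]
For a pattern $\pi$ on $P^K$, let $X_k=Q_{P_-}(\pi|_{P_-^k})$, and let $Y_k$ be the marginal of $Q_P(\pi|_{P^k})$ on $P_-$. Take $\pi$ to be the pattern of a random $P^K$-walk in $I$, whose restriction to $P$ is $x$. Then $\mu^k_x|_{P_-}=\E[Y_k\mid x]$ and $\mu^k_{x_-}=\E[X_k\mid x_-]$. Hence
\begin{equation}\label{eq:two}
\err_k(x)\le\E\big[\|Y_k-X_k\|\bigm|x\big]+\big\|\E[X_k\mid x]-\E[X_k\mid x_-]\big\|.
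\end{equation}

We start with the first term. Write $M_1,\ldots,M_{2K}$ for the sequence $X_1,Y_1,\ldots,X_K,Y_K$, and let $Z=\sum_i\|M_{i+1}-M_i\|^2$. This is a function of $\pi$. Suppose for the moment that $\pi$ is drawn from $Q$. Then the $M_i$ are the conditional distributions of $\sigma|_{P_-}$ with respect to a filtration $(\mathcal F_i)$, so they form a martingale. By Pinsker's inequality,
\[
2\,\E\big[\|M_{i+1}-M_i\|^2\bigm|\mathcal F_i\big]
\le\E\big[\mathrm{KL}(M_{i+1},M_i)\bigm|\mathcal F_i\big]
=\mathrm{Ent}(M_i)-\E\big[\mathrm{Ent}(M_{i+1})\bigm|\mathcal F_i\big],
\]
where $\mathrm{KL}$ is the relative entropy and $\mathrm{Ent}$ is the Shannon entropy. All Shannon entropies here lie in $[0,h]$. So, given any $\mathcal F_i$, the remaining terms of $Z$ have expected sum at most $h/2$, and their sum exceeds $h$ with probability at most $\tfrac12$. Each term is at most 1. By stopping when the partial sum first reaches each multiple of $h+1$, we obtain
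\[
\Pr\nolimits_Q[Z\ge j(h+1)]\le2^{-j}.
\]
For the pattern of a random walk in $I$, the same event has probability at most $2^{-j}+\eta$. If $x$ is drawn from $\nu$ instead of $\m_P$, and then extended by random steps, the event has measure at most $L(2^{-j}+\eta)\le\gamma/2$. Outside this event, the Cauchy--Schwarz inequality gives
\[
\frac1K\sum_{k}\|Y_k-X_k\|\le\sqrt{Z/K}\le\gamma/4.
\]
So the first term of \eqref{eq:two} contributes at most $3\gamma/4$.

For the second term, fix $k$ and a labelling $\lambda$ of $P_-$, and condition on $x_-$. Let $a$ be the neighbor in $P$ of the deleted end. Choose $\Delta-1$ neighbors of $a$ outside $P_-$, the first being the deleted end, and let $\xi_1,\ldots,\xi_{\Delta-1}$ be the steps from $a$ to these nodes. They are independent and identically distributed, and $x$ consists of $x_-$ and $\xi_1$. Since $Q$ is invariant, permuting the corresponding branches of $P_-^k$ does not change $X_k$. Therefore the variables $\E[X_k(\lambda)\mid\xi_i]-\E[X_k(\lambda)]$ all have the same variance. They are the projections of $X_k(\lambda)\in[0,1]$ onto pairwise orthogonal subspaces, so this variance is at most $1/(\Delta-1)$.

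Summing over $\lambda$, we see that the second term of \eqref{eq:two} has mean at most $|\Sigma|^s/\sqrt{\Delta-1}$ under $\m_P$. Under $\nu$ it thus contributes at most $L|\Sigma|^s/\sqrt{\Delta-1}\le\gamma/4$.
\end{proof}

\subsection{A rounding theorem}

We now combine the two lemmas. Every edge is prolonged into a walk through all of its ancestors, and letters are chosen along these walks, starting from the roots.

\begin{thm}\label{thm:round}
For every $\eps$ and every integer $D\ge1$, there are a real $\eta>0$ and a tree $T$, of radius $\poly(D/\eps)$ and with $2^{\poly(D/\eps)}$ nodes, with the following property. Let $I$ be $\eps$-close to tree-depth $D$, and let $Q$ be an invariant distribution on $T$ whose pattern marginal is within total variation distance $\eta$ of the $T$-statistic of $I$. Then
\[
\val(I)\ge\val(Q)-4\eps.
\]
\end{thm}

\begin{proof}
Let $\Lambda=\lceil2D/\eps\rceil$, $s=2D\Lambda$, $L=2se^s$ and $\gamma=\eps/s^2$. Define $K$, $\Delta$, $\eta$ and $T$ as in Section~\ref{sec:local}. By \eqref{eq:par}, both $K$ and $\log\Delta$ are polynomial in $D/\eps$, so $T$ has the required radius and size. Also $\eta\le\eps$.

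Take $H$ and its elimination forest from Lemma~\ref{lem:climb}. Independently for each non-root vertex $v$, choose a random walk $\omega_v$ of $\ell_v$ steps from $v$, conditioned to end at the parent of $v$. Let $x_v$ be the walk from $v$ to its root obtained by concatenating these walks. If $v$ is a root, then $x_v$ has no step. Note that if $u$ is an ancestor of $v$, then $x_u$ is a suffix of $x_v$. For an edge $e$ of $H$ that joins $v$ to its ancestor $u$, let $x_e$ be the walk that starts at $u$, crosses $e$, and then follows $x_v$. It has at most $2+2\Lambda(D-1)\le s$ nodes, which we number from 0.

Let $\Err_k(e)$ be the sum of $\err_k(x)$ over all subwalks $x$ of $x_e$ with at least one step, and over both choices of the end to delete. We claim that for $k$ uniform in $[K]$,
\begin{equation}\label{eq:Err}
\E\sum_{e\in E(H)}\frac{w(e)}W\,\Err_k(e)\le s^2\gamma=\eps.
\end{equation}
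To see this, pick an edge $e$ of $I$ with probability $w(e)/W$. A walk $x$ indexed by a path $P$ can only equal $x_e$ if $e$ is its first edge. Each of the at most $D$ conditionings multiplies probabilities by at most $e^{2\Lambda}$. So \eqref{eq:m} gives
\[
\Pr[e\in E(H)\text{ and }x_e=x]\le2e^{s}\,\m_P(x).
\]
Now fix $0\le i<i'<s$. Let $\nu$ be the distribution of the subwalk of $x_e$ between nodes $i$ and $i'$, restricted to the event that this subwalk is defined. Summing the last inequality over the fewer than $s$ possible lengths of $x_e$ shows that $\nu$ satisfies the hypothesis of Lemma~\ref{lem:cons}. There are at most $s^2$ choices for $i$, $i'$ and the end to delete, and \eqref{eq:Err} follows.

\medskip

Fix $k$ and the walks $\omega_v$ so that the sum in \eqref{eq:Err} is at most $\eps$. Consider the set of all suffixes of the walks $x_v$ and $x_e$. For each walk $x$ in this set, in order of increasing length, we draw one labelling $\lambda_x$ with distribution $\mu_x^k$. If $x$ has a step, let $x_-$ be obtained by deleting its first node. We couple $\lambda_x$ with $\lambda_{x_-}$ optimally, so that $\lambda_x$ fails to extend $\lambda_{x_-}$ with probability $\err_k(x)$. Each labelling is coupled with only one earlier labelling, so all these couplings can be realized together. Let $\alpha(v)$ be the letter that $\lambda_{x_v}$ gives to the first node of $x_v$.

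Consider an edge $e$ of $H$ joining $v$ to its ancestor $u$, and suppose that no coupling fails along the suffixes of $x_e$. Then $\lambda_{x_e}$ extends both $\lambda_{x_v}$ and $\lambda_{x_u}$. So it gives the letter $\alpha(v)$ to node 1, and the letter $\alpha(u)$ to the node where $x_u$ starts. The latter node and node 0 are both mapped to $u$, so node 0 also has the letter $\alpha(u)$.

Next, delete nodes from the far end of $x_e$, one at a time, until only the one-step walk $y_e$ across $e$ is left. The marginal of $\mu^k_{x_e}$ on nodes 0 and 1 differs from $\mu^k_{y_e}$ by at most the sum of the errors of these deletions. For any edge $e$ of $I$, let $\theta(e)$ be the probability that $e$ is satisfied by a labelling drawn from $\mu^k_{y_e}$; this does not depend on the direction of $y_e$. We have shown that
\[
\Pr[\alpha\text{ satisfies }e]\ge\theta(e)-\Err_k(e)\qquad\text{for all }e\in E(H).
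\]

Finally, let $P$ be a single edge $ab$. For a pattern $\pi$ on $P^k$, let $f(\pi)\in[0,1]$ be the probability of $R_{ab}$ under $Q_P(\pi)$. The mean of $f$ under $Q$ is $\val(Q)$, and its mean under the $P^k$-statistic of $I$ is $\sum_e w(e)\theta(e)/W$. These means differ by at most $\eta$. The edges outside $H$ have weight at most $2\eps W$. Hence the expected fraction of the weight satisfied by $\alpha$ is at least $\val(Q)-\eta-2\eps-\eps\ge\val(Q)-4\eps$.
\end{proof}

\begin{cor}\label{cor:lp}
Let $\Go$ be a proper minor-closed class. For every $\eps$ there are a rational $\eta>0$ and a tree $T$, of radius $\poly(1/\eps)$ and with $2^{\poly(1/\eps)}$ nodes, such that the following holds for all instances $I$ whose graph is in $\Go$. From any vector $\hat p$ within $\ell_1$-distance $\eta$ of the $T$-statistic of $I$, a linear program with $O_\eps(1)$ variables and constraints computes a number between $\val(I)$ and $(1+\eps)\val(I)$.
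\end{cor}

\begin{proof}
Apply Corollary~\ref{cor:td} and Theorem~\ref{thm:round} with $\eps'=\eps/(4|\Sigma|^2)$, and decrease $\eta$ to make it rational. Maximize $\val(Q)$ over the invariant distributions $Q$ whose pattern marginal is within $\ell_1$-distance $\eta$ of $\hat p$. An optimal assignment gives a feasible solution of value $\val(I)$. Every feasible solution satisfies the hypothesis of Theorem~\ref{thm:round}, so its value is at most $\val(I)+4\eps'\le(1+\eps)\val(I)$.
\end{proof}

\section{Streaming algorithms}\label{sec:alg}

Let $T$ and $\eta$ be given by Corollary~\ref{cor:lp}. One counter computes $W$. So for Theorems~\ref{thm:multi} and~\ref{thm:one}, it only remains to estimate the $T$-statistic.

\subsection{Several passes}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Root $T$ at a center. We sample a $T$-walk with one pass per level. In the first pass, reservoir sampling picks an update with probability proportional to the weight that it adds, and we map the root to a random end of its constraint. In each later pass, for every node $a$ of the current level and every child of $a$, we sample in the same way among the updates incident with the image of $a$. The resulting walk has distribution $\m_T$.

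The number of patterns on $T$ does not depend on $n$. So $O_\eps(1)$ independent samples, drawn in parallel, give an empirical distribution within $\ell_1$-distance $\eta$ of the $T$-statistic with probability at least $\tfrac23$. This takes $\poly(1/\eps)$ passes and space $O_\eps(\log n)$.
\end{proof}

For bounded degrees we use the merging of clusters along heavy stars from \cite{CHW08}. As in \cite{Cha23}, we alternate it with a new decomposition of each cluster.

\begin{proof}[Proof of Theorem~\ref{thm:bd}]
Let $G$ have $m$ edges, and let $C$ be given by Theorem~\ref{thm:KPR}. We construct random partitions $\Pi_0,\Pi_1,\ldots$ of $V(G)$ into connected clusters. The clusters of $\Pi_i$ will have weak diameter at most $C2^{i+1}$, and the expected number of edges between them will be at most $2^{-i}m$. The partition $\Pi_0$ consists of singletons.

In a \emph{merging step}, each cluster tosses a fair coin. If it has a neighboring cluster, it selects one to which it sends the most edges. A cluster with tails joins its selected neighbor if that neighbor has heads. The graph of clusters is a minor of $G$, so it has an orientation with all out-degrees at most $2C$. Summed over all clusters, the edges sent to selected neighbors thus number at least a $1/(2C)$ fraction of the edges between clusters. So a merging step multiplies the expected number of these edges by at most $1-1/(8C)$. It turns a bound $r$ on the weak diameter into $3r+2$.

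To obtain $\Pi_{i+1}$ from $\Pi_i$, perform $16C$ merging steps. This leaves at most $2^{-i-2}m$ edges between clusters in expectation. Then apply Theorem~\ref{thm:KPR} with $\delta=2^{-i-2}$ to the subgraph induced by each cluster. The resulting components have the required properties.

Let the coins of a cluster be tossed by its smallest vertex, and make all other choices by fixed rules. The cluster of a vertex $v$ in $\Pi_{i+1}$ is then determined by $G$, $\Pi_i$ and the coins within distance $O(2^i)$ of $v$. By summing a geometric series, it is determined by $G$ and the coins within distance $O(2^i)$ of $v$.

Take the least $i$ with $2^{-i}\le\eps/100$. With probability at least $0.9$, at most $\eps m/10$ edges join distinct clusters of $\Pi_i$. In this case the sum of the maximum cuts of the clusters is within $\eps m/10$ of the maximum cut of $G$. Give each edge inside a cluster a score equal to the maximum cut of the cluster divided by its number of edges, and give score 0 to the other edges. The mean score of $O(1/\eps^2)$ random edges is within $\eps/10$ of the true mean with probability at least $0.9$. As the maximum cut is at least $m/2$, this yields a $(1+\eps)$-approximation.

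One pass samples the edges, and $O(1/\eps)$ more passes collect the balls that determine their scores. These balls have $O_{\eps,d}(1)$ vertices in total, and coins are only needed for these vertices.
\end{proof}

\subsection{One pass}

In one pass we cannot follow a walk, because its edges may arrive in the wrong order. Instead we decide in advance what to keep, and we count the walks that happen to be kept entirely. Subsampling of this kind is used in \cite{HP16}, and a separate treatment of large degrees is the basis of the two-tier sampling of \cite{ABF26}.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $q$ be the number of nodes of $T$. We may assume that $n$ is large in terms of $\eps$. An \emph{item} is a variable or a possible constraint. The \emph{mass} of a variable $v$ is $d(v)$, and that of a constraint $e$ is $w(e)$. The total mass is $3W$, and each update changes three masses. By Theorem~\ref{thm:KPR}, at most $C'n$ items have non-zero final mass, where $C'$ depends only on $\Go$ and $\Sigma$.

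Let $p$ be a power of $\tfrac12$ with $n^{-1/(8q)}\le p<2n^{-1/(8q)}$. We \emph{mark} each item with probability $p$, using a $4q$-wise independent hash function. During the pass we maintain two sketches.
\begin{itemize}
\item A sparse recovery sketch with $k=\lceil100C'pn\rceil$ for the masses of the marked items. By Markov's inequality, it succeeds with probability at least $0.99$.
\item An independent Count-Min sketch that overestimates every mass by at most $Wn^{-3/4}$.
\end{itemize}
The space used is $O_\eps(pn\log n+n^{3/4}\log^2n)=O_\eps(n^{1-1/(9q)})$, as required.

Condition on a successful outcome of the Count-Min sketch. Call an item \emph{heavy} if its estimate is at least $Wn^{-1/2}$, and \emph{light} otherwise. A light item has mass less than $Wn^{-1/2}$, and the mass of a heavy item is known within a factor $1+O(n^{-1/4})$.

For a $T$-walk $\varphi$, let $A(\varphi)$ be the set of light items among its vertices and edges, so that $|A(\varphi)|<2q$. For a pattern $\pi$, let
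\[
Z_\pi=\sum_\varphi p^{-|A(\varphi)|}\,\m_T(\varphi),
\]
where the sum is over the $T$-walks with pattern $\pi$ for which all items of $A(\varphi)$ are marked. Then $\E[Z_\pi]$ is the probability of $\pi$ in the $T$-statistic.

The terms for $\varphi$ and $\varphi'$ have covariance $(p^{-|A(\varphi)\cap A(\varphi')|}-1)\,\m_T(\varphi)\,\m_T(\varphi')$. Under $\m_T$, a given node or edge of $T$ is mapped to a given light item with probability less than $n^{-1/2}$. So two independent random $T$-walks share a light item with probability at most $4q^2n^{-1/2}$, and
\[
\operatorname{Var}(Z_\pi)\le p^{-2q}\cdot4q^2n^{-1/2}\le4q^2n^{-1/4}.
\]
There are $O_\eps(1)$ patterns. By Chebyshev's inequality, with probability $1-o(1)$ the vector $(Z_\pi)$ is within $\ell_1$-distance $\eta/2$ of the $T$-statistic.

The walks counted in $Z_\pi$ use only heavy items and marked items, so after the pass we can enumerate them one at a time. We evaluate \eqref{eq:m} with the exact masses of light items and the estimated masses of heavy items. This changes each term by a factor $1+O(qn^{-1/4})$. For large $n$ we obtain a vector within $\ell_1$-distance $\eta$ of the $T$-statistic with probability at least $\tfrac23$, and Corollary~\ref{cor:lp} applies.
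\end{proof}

\section{A space lower bound}\label{sec:lower}

To prove Theorem~\ref{thm:lower} we construct two distributions of words that are far apart, but that agree on any fewer than $2^\ell$ coordinates. We then build an apex graph whose maximum cut tells them apart with a relative gap $1/\poly(\ell)$.

Fix an integer $\ell\ge2$, and set
\[
B=2\ell,\qquad b=\lceil\log_2(B+1)\rceil,\qquad N=bB^\ell.
\]
Let $\F$ be the field with $2^b$ elements, identified with $\F_2^b$ as a vector space, and let $\alpha_1,\ldots,\alpha_B$ be distinct non-zero elements of $\F$.

\subsection{Secret sharing on a tree}

We iterate Shamir's scheme \cite{Sha79}, as was done for broadcast processes on trees in \cite{Mos01,KM22}. For $s\in\F$ we define a distribution $\Do_i(s)$ on words of $B^i$ symbols from $\F$. The distribution $\Do_0(s)$ always gives the word $s$. To sample from $\Do_i(s)$, choose $r\in\F$ uniformly and concatenate independent samples from $\Do_{i-1}(s+\alpha_jr)$, for $j\in[B]$. Let $\Co_i(s)$ be the support of $\Do_i(s)$.

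\begin{lem}\label{lem:share}
Let $s\ne s'$. Then $\Do_i(s)$ and $\Do_i(s')$ have the same marginal on every set of fewer than $2^i$ positions. Moreover, any word of $\Co_i(s)$ differs from any word of $\Co_i(s')$ in at least $(B-1)^i$ positions.
\end{lem}

\begin{proof}
We use induction on $i$, the case $i=0$ being clear. Given fewer than $2^i$ positions, at most one of the $B$ parts of the word contains $2^{i-1}$ or more of them. The parts are independent given $r$, and by induction the marginals in all other parts depend on neither $s$ nor $r$. For the exceptional part $j$, if there is one, $s+\alpha_jr$ is uniform whatever $s$ is. This proves the first statement. For the second, note that for any $r$ and $r'$, the equation $s+\alpha_jr=s'+\alpha_jr'$ holds for at most one $j$.
\end{proof}

Note that $(B-1)^\ell\ge B^\ell/2$. From now on we also view words of $B^\ell$ symbols as elements of $\F_2^N$.

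\subsection{An apex gadget}

Let $\beta(G)$ be the least number of uncut edges over all cuts of a graph $G$, so that the maximum cut of $G$ is $|E(G)|-\beta(G)$. We write $[\,\cdot\,]$ for the indicator of a statement. If the ends of a path are placed on sides $u,v\in\{0,1\}$, then the least number of uncut edges on the path is $[u\ne v]$ when its length is even, and $[u=v]$ when its length is odd.

\begin{lem}\label{lem:gadget}
There are an integer $\kappa$ and a simple graph $\Gamma$ with $O(\ell^2b^2B^\ell)$ edges and distinct vertices $o,v_1,\ldots,v_N$, such that $\Gamma-o$ is planar and the following holds. For $y\in\F_2^N$, let $\Gamma_y$ be obtained by adding, for each $i$, a new path from $o$ to $v_i$ whose length has parity $y_i$. Then $0\le\beta(\Gamma_y)-\kappa\le N$. Moreover,
\begin{itemize}
\item $\beta(\Gamma_y)=\kappa$ if $y\in\Co_\ell(0)$, and
\item $\beta(\Gamma_y)\ge\kappa+B^\ell/2$ if $y\in\Co_\ell(1)$.
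\end{itemize}
\end{lem}

\begin{proof}
We first build a weighted system of equations over $\F_2$, each of the form $z_1=0$ or $z_1+z_2+z_3=0$, such that the incidence graph between variables and equations is planar.

A \emph{cell} is a square with variables $u,v,u',v'$ on its west, north, east and south sides, respectively. A cell of type 0 has a central variable $z$ and the equations
\[
u+v+z=0,\qquad v+z+u'=0,\qquad u+z+v'=0,
\]
drawn in its north-west, north-east and south-west quarters. It enforces $u'=u$ and $v'=v$; this is the usual crossover \cite{McC81}. A cell of type 1 has the equations $u+v+v'=0$ and $v+v'+u'=0$, drawn in its west and east halves. It enforces $u'=u$ and $v'=v+u$. Neither drawing has a crossing.

Form an \emph{array} of cells with $2b$ rows and $Bb$ columns, in which adjacent cells share the variable on their common side. Add equations that set the variables of the north boundary to 0. The types of the cells form a matrix, and the array enforces that the south boundary is the image of the west boundary under the corresponding linear map. We choose the types so that this map is
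\[
(s,r)\mapsto(s+\alpha_1r,\ldots,s+\alpha_Br).
\]
We call the $b$ variables of $s$ the \emph{input} of the array, and the $B$ groups of $b$ consecutive south variables its \emph{outputs}.

Take one array for each internal node of the complete $B$-ary tree with $B^\ell$ leaves. Identify the $j$-th output of each node with the input of its $j$-th child. For a leaf, this defines its input. Let $v_1,\ldots,v_N$ be the variables in the inputs of the leaves. By induction, the system of each subtree can be drawn in a disc with its input in order on the boundary: attach the discs of the children, reflected if necessary, along the south side of the array. So the incidence graph is planar.

Give weight $B^i$ to the equations of any node with $B^i$ leaves below it. Add equations of weight $B^\ell$ that set the input of the root to 0. Each level of the tree has total weight $O(Bb^2B^\ell)$, so the total weight is $O(\ell^2b^2B^\ell)$.

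For $y\in\F_2^N$, let the \emph{cost} of an assignment be the weight of the violated equations plus the number of indices $i$ with $v_i\ne y_i$. Let $c(y)$ be the least cost. The zero assignment shows that $c(y)\le N$, and $c(y)=0$ for $y\in\Co_\ell(0)$ by the definition of $\Co_\ell(0)$.

Consider any assignment, and a node with $B^i$ leaves below it whose input has value $s$. We claim that the cost incurred in its subtree is at least the distance, in symbols, from the corresponding part of $y$ to $\Co_i(s)$. This is clear for a leaf. If an equation in the array of the node is violated, then the cost is at least $B^i$, which bounds any such distance. Otherwise the inputs of the children are $s+\alpha_jr$ for some $r$, and the claim follows by induction. A non-zero input at the root costs at least $B^\ell$. So Lemma~\ref{lem:share} gives $c(y)\ge B^\ell/2$ for all $y\in\Co_\ell(1)$.

\medskip

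It remains to express the system by a cut. We now treat the variables as integers in $\{0,1\}$. For each equation $z_1+z_2+z_3=0$ we introduce a new variable $a$. The minimum over $a\in\{0,1\}$ of
\[
(z_1+z_2+z_3-2a)^2=\sum_{i}z_i-2a-\sum_{i<j}[z_i\ne z_j]+2\sum_i[a\ne z_i]
\]
is 0 if the equation holds over $\F_2$, and 1 otherwise. For an equation $z_1=0$ we use the expression $z_1$. Let $\Phi$ be the weighted sum of all these expressions. Introduce a variable $o$ fixed to 0, and replace each linear term $z$ by $[z\ne o]$. Then $\Phi$ is an integer combination of terms $[u\ne v]$, and the absolute values of the coefficients sum to $O(\ell^2b^2B^\ell)$. The pairs $uv$ that occur and avoid $o$ form a planar graph: put each $a$ in the place of its equation, and draw the triangle $z_1z_2z_3$ alongside the three edges at $a$.

The graph $\Gamma$ has a vertex for each variable. For each term $k[u\ne v]$ of $\Phi$, it has $k$ new paths of length 2 between $u$ and $v$ if $k>0$, and $|k|$ new paths of length 3 if $k<0$. So $\Gamma$ is simple and $\Gamma-o$ is planar. In any cut we may assume that $o$ is on side 0. Given the sides of the variables, the least number of uncut edges of $\Gamma$ is $\Phi+\kappa$, where $\kappa$ is the number of paths of length 3. The path added at $v_i$ contributes $[v_i\ne y_i]$. Hence $\beta(\Gamma_y)=\kappa+c(y)$.
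\end{proof}

\subsection{Hidden blocks}

We use a variant of the Boolean hidden hypermatching problem of Verbin and Yu \cite{VY11}; see \cite{DM20} for a related generalization. Its analysis follows the Fourier method of \cite{GKKRW08}. Let $A\subseteq\F_2^M$ have size at least $2^{M-c}$, and let $f_A(J)$ be the mean of $(-1)^{\sum_{i\in J}x_i}$ over $x\in A$. The hypercontractive inequality, in the form given in \cite{KKL88}, says that
\[
\sum_{J\subseteq[M]}\delta^{|J|}f_A(J)^2\le2^{2c\delta/(1+\delta)}\qquad\text{for }0\le\delta\le1.
\]
Write $F_k=\sum_{|J|=k}f_A(J)^2$. Taking $\delta=1$ and $\delta=k/c$ gives
\begin{equation}\label{eq:KKL}
\sum_kF_k\le2^c,\qquad\text{and}\qquad F_k\le(4c/k)^k\quad\text{for }1\le k\le c.
\end{equation}

Let $E$ be a distribution on $\F_2^N$, let $g$ be an integer, and let $M=32gN$. Choose independently a uniform vector $x\in\F_2^M$, a uniform injection $\iota:[g]\times[N]\to[M]$, and \emph{blocks} $y_1,\ldots,y_g$ from $E$. Let $z(j,i)=x_{\iota(j,i)}+y_j(i)$. Alice sees $x$ and sends Bob a message that is a function of $x$. The \emph{view} of Bob consists of this message, $\iota$ and $z$.

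\begin{lem}\label{lem:comm}
Fix $2\le t\le N$. Let $E_0$ and $E_1$ be distributions of full support on $\F_2^N$, with the same marginal on every set of fewer than $t$ coordinates. If the message has $S=o(g^{1-1/t})$ bits as $g\to\infty$, then the views of Bob for $E_0$ and for $E_1$ are at total variation distance $o(1)$, uniformly over the choice of message function.
\end{lem}

\begin{proof}
Let $U$ be the uniform distribution, and choose $0<\tau<1$ with $E_0,E_1\ge\tau U$. Let $R=\lceil2^N/\tau\rceil$ and $U'=U+(E_1-E_0)/(\tau R)$. Then $U'$ is a distribution whose density with respect to $U$ lies in $[0,2]$. Let $u(J)$ be the mean of $(-1)^{\sum_{i\in J}y_i}$ under $U'$. We have $u(J)=0$ for $0<|J|<t$, and $\sum_{J\ne\emptyset}u(J)^2\le1$ by Parseval's identity.

Divide the segment from $E_0$ to $E_1$ into $R$ equal parts. Since $R$ does not depend on $g$, it is enough to compare the two ends of one part. They can be written as $(1-\tau)E'+\tau U$ and $(1-\tau)E'+\tau U'$, for some distribution $E'$. Tell Bob which blocks are drawn from $E'$, together with their values, their positions under $\iota$, and the bits of $x$ in these positions. This information has the same distribution in both cases. Given it, we have the same experiment with $g'\le g$ blocks and $M'\ge31gN$ positions, and the blocks are all drawn from $U$ or all drawn from $U'$.

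In the first case, $z$ is uniform and independent of $\iota$ and the message. Consider the second case, and let $c=S+\lceil\log_2g\rceil$. With probability at least $1-1/g$, the set $A\subseteq\F_2^{M'}$ of vectors that give the observed message has size at least $2^{M'-c}$. Fix such a message, and let $\rho(\iota)$ be the total variation distance from $z$ to the uniform distribution, given $\iota$. For $J\subseteq[g']\times[N]$, write $J_j\subseteq[N]$ for its part in block $j$. The Cauchy--Schwarz inequality and Parseval's identity give
\[
\rho(\iota)^2\le\sum_{J\ne\emptyset}f_A(\iota(J))^2\prod_ju(J_j)^2.
\]
If $|J|=k$, then $\iota(J)$ is a uniform $k$-subset of $[M']$, so the mean of $f_A(\iota(J))^2$ is at most $F_k(k/M')^k$. The product vanishes unless at most $k/t$ of the sets $J_j$ are non-empty. We have $k\le gN\le M'/16$, so $\lambda=ek/M'$ is at most 1. We also have $\lambda g\le k/t$. Therefore
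\[
\sum_{|J|=k}\prod_ju(J_j)^2\le\sum_{i\le k/t}\binom gi\le\lambda^{-k/t}e^{\lambda g}\le(M'/k)^{k/t}.
\]
Since $(k/M')^{1-1/t}\le\tfrac14$, we conclude from \eqref{eq:KKL} that
\[
\E\big[\rho(\iota)^2\big]\le\sum_{k=1}^{gN}F_k\Big(\frac k{M'}\Big)^{k(1-1/t)}
\le\sum_{k=1}^{c}\Big(\frac{4c}{(M')^{1-1/t}}\Big)^k+2^c\,4^{-c}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t=2^\ell$ and $\tau=1/(8b)$. For $s\in\{0,1\}$, let $E_s=(1-\tau)\Do_\ell(s)+\tau U$, where $U$ is uniform on $\F_2^N$. By Lemma~\ref{lem:share}, these distributions satisfy the hypothesis of Lemma~\ref{lem:comm}.

Alice and Bob build a graph $G$ as follows. For each $a\in[M]$, Alice adds a path between two new vertices $p_a$ and $q_a$, of length 2 if $x_a=0$ and of length 1 if $x_a=1$. Bob takes $g$ copies of the graph $\Gamma$ of Lemma~\ref{lem:gadget}, which share only the vertex $o$. For each $(j,i)$, with $a=\iota(j,i)$, he joins the vertex $v_i$ of the $j$-th copy to $p_a$ by an edge. He also joins $q_a$ to $o$ by a path of length 1 if $z(j,i)=0$, and of length 2 otherwise.

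The graph $G-o$ consists of copies of $\Gamma-o$ with pendant paths, and of isolated paths. So $G$ is apex. The length of the path from $v_i$ to $o$ in the $j$-th copy has parity $x_a+z(j,i)=y_j(i)$. Hence $\beta(G)=\sum_j\beta(\Gamma_{y_j})$. The graph $G$ has $O_\ell(g)$ vertices and at most $c_0\ell^2b^2B^\ell g$ edges, where $c_0$ is an absolute constant.

By Lemma~\ref{lem:gadget}, the mean of $\beta(\Gamma_y)-\kappa$ is at most $\tau N=B^\ell/8$ under $E_0$, and at least $7B^\ell/16$ under $E_1$. By the law of large numbers, with probability $1-o(1)$ as $g\to\infty$,
\[
\beta(G)-g\kappa\le gB^\ell/6\quad\text{for $E_0$},\qquad\beta(G)-g\kappa\ge gB^\ell/3\quad\text{for $E_1$}.
\]

Given a small $\eps$, take the largest $\ell$ with $13c_0\ell^2b^2\eps\le1$. Then $\ell=\Omega(\eps^{-1/2}/\log(1/\eps))$. A $(1+\eps)$-approximation of the maximum cut, together with $|E(G)|$, determines $\beta(G)$ with an error less than $gB^\ell/12$, and so it distinguishes the two cases.

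Given a large $n$, take $g=\Theta_\ell(n)$ so that $G$ fits on $n$ vertices. Alice runs the streaming algorithm on her edges, and sends its memory state and the number of her edges. Bob completes the run with his edges. He distinguishes $E_0$ from $E_1$ with advantage at least $\tfrac13-o(1)$, and this remains true for some fixed choice of the random bits of the algorithm. By Lemma~\ref{lem:comm}, the space cannot be $o(n^{1-1/t})$ along any infinite sequence of values of $n$. It is therefore $\Omega_\eps(n^{1-2^{-\ell}})$.

For directed cuts, we count the arcs from side 1 to side 0. Replace each edge of $G-o$ by two opposite arcs. Replace each edge $vo$ by an arc from $v$ to a new vertex $v'$, and delete $o$. Each player can do this for their own edges, and the resulting digraph is planar. It is optimal to put every $v'$ on side 0, so its maximum directed cut equals the maximum cut of $G$. The same lower bound follows.
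\end{proof}

\section{Conclusion}\label{sec:cl}

We have shown that excluding a minor is enough to obtain streaming approximation schemes for all binary constraint satisfaction problems, in logarithmic space with a constant number of passes and in sublinear space with one pass. Theorems~\ref{thm:multi} and~\ref{thm:one} use the class $\Go$ only through Corollary~\ref{cor:td} and the linear bound on the number of edges. They extend to any class with these two properties, with $\poly(1/\eps)$ replaced by $\poly(D/\eps)$, whatever the dependence of $D$ on $\eps$ may be.

Three quantitative questions remain. The first is whether $O(1/\eps)$ passes suffice for maximum cut in planar graphs of unbounded degree. The second concerns the constant in the space bound of Theorem~\ref{thm:multi}, which our proof makes doubly exponential in $\poly(1/\eps)$. The third is the one-pass complexity of undirected maximum cut in planar graphs. The gadget of Lemma~\ref{lem:gadget} needs its apex vertex, so for this problem we only know that the best $\delta$ in a space bound $n^{1-\delta}$ lies between $2^{-\poly(1/\eps)}$ and $O(\eps)$.

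\end{document}
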